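\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Sol}{\operatorname{Sol}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks

\title[Convergence and Fluctuations for Models of Plasticity]{Convergence and Fluctuations for Markovian Models of Plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the slow-fast Markov model of a plastic synapse due to Robert and Vignoud. Their averaging principle gives tightness of the slow variables up to the explosion time of a dominating system, and an ODE for the limit points. We prove convergence at all times, through a possible blow-up, for almost every initial value of the slow variables. For this, the weight equation is assumed smooth and non-degenerate, and the fast process must have a unique invariant distribution. Examples show that this uniqueness can fail, and that convergence can fail for exceptional initial values.

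When either the neuron or the synapse satisfies a stability condition, we show that the averaged drift is locally Lipschitz and that the error has order $\sqrt\eps$, and we identify the Gaussian fluctuations. The other component may have expanding jumps and discontinuous coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The weight of a synapse is slowly modified by the spikes of the two neurons that it connects. Robert and Vignoud~\cite{RVa} describe a large family of such plasticity rules by a Markov process with two timescales, whose ratio is a small parameter $\eps$. In~\cite{RV} they show that the slow variables are tight on some time interval as $\eps\to0$, and that their limit points solve an averaged ODE. This paper asks whether these variables converge, for how long, and how fast.

\subsection{A Simple Model}\label{SimpleSec}
A calcium-based rule gives a good picture of the problem. The input neuron spikes at the points of a Poisson process $\mathcal N_\lambda$. The output neuron has potential $X$ and spikes at rate $\beta(X)$, at the points of a process $\mathcal N_{\beta,X}$. With $Z$ the calcium concentration and $W$ the weight,
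\[
\begin{cases}
\diff X=-X\diff t+W\,\mathcal N_\lambda(\diff t)-X(t-)^+\,\mathcal N_{\beta,X}(\diff t),\\
\diff Z=-\gamma Z\diff t+B_1\,\mathcal N_\lambda(\diff t)+B_2\,\mathcal N_{\beta,X}(\diff t),\\
\diff\Omega_a=\eps\left(\mathbf 1_{\{Z\ge\theta_a\}}-\alpha\Omega_a\right)\diff t,\qquad a\in\{p,d\},\\
\diff W=\eps(\Omega_p-\Omega_d)\diff t .
\end{cases}
\]
The variables $\Omega_p$ and $\Omega_d$ record potentiation and depression. Averaging replaces the indicator by $\Psi_a(W)$, where $\Psi_a(w)$ is the equilibrium probability of $\{Z\ge\theta_a\}$ when the weight is frozen at $w$. To get convergence one needs uniqueness for the resulting ODE, and hence some information on $\Psi$. This is difficult: the equilibrium is not explicit, the observable is discontinuous, and the only noise is in the spike times.

\subsection{Averaging Principles}
Theorem~4 of~\cite{RV} holds up to the lifetime $S_0$ of a dominating system with a quadratic right-hand side. This lifetime may be finite even when the averaged ODE is globally defined. That theorem does not assert convergence, and no general criterion for the regularity of $\Psi$ is given. The sequels~\cite{RVb,RVc} study the limit rule by rule. We are not aware of an earlier general convergence theorem for this model, nor of a rate or a central limit theorem.

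The natural conjecture is that the slow variables converge under the hypotheses of~\cite{RV} alone. It is false, and we prove the following in its place.
\begin{enumerate}
\item {\sc Convergence.} Suppose that the fast process has a unique invariant distribution. Then the slow variables approach the set of maximal solutions of the ODE at all times, including after a blow-up. If the weight equation is smooth and non-degenerate, they converge for almost every initial value. See Theorem~\ref{Th1}.
\item {\sc Rate and Fluctuations.} If the neuron or the synapse is stable, in the sense of Section~\ref{CasesSec}, then $\Psi$ is locally Lipschitz and the error is $O(\sqrt\eps)$. This order is attained, and the fluctuations are Gaussian under a mild differentiability condition. See Theorems~\ref{Th2} and~\ref{Th3}.
\item {\sc Counterexamples.} Under the hypotheses of~\cite{RV}, the invariant distribution need not be unique, contrary to the proposition in Appendix~C of that paper. When it is unique, the weight may still fail to converge in distribution, or the slow variables may converge arbitrarily slowly. See Section~\ref{ExSec}.
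\end{enumerate}

\subsection{Links to Piecewise Deterministic Processes}
Theorem~\ref{Th1} uses occupation measures, as in~\cite{Kurtz,RV}. Almost everywhere well-posedness for planar Hamiltonian fields of low regularity is due to Bouchut and Desvillettes~\cite{BD} and Hauray~\cite{Hauray}. Our field is three-dimensional and is not divergence free. We combine a change of variable with a flux estimate in the spirit of Bardos~\cite{Bardos}.

The use of a Poisson equation to study fluctuations is classical, see~\cite{PV}. For jump processes, \cite{KKP} takes the existence of suitable solutions as a hypothesis, and \cite{PTW,SX} treat a fast Markov chain. In the recent work~\cite{Kagan}, the continuous slow variable does not act on the fast process. Our task is to solve the Poisson equation for a degenerate process on a non-compact space, and to control the solution as the weight varies.

For this we use the weak Harris argument of Hairer, Mattingly and Scheutzow~\cite{HMS}, the thinning coupling of Br\'emaud and Massouli\'e~\cite{BM}, and the perturbation scheme of Hairer and Majda~\cite{HM}. Minorizations obtained by varying jump times appear in~\cite{BH,BLMZ}, and an equilibrium point is used to absorb the time constraint in~\cite{LLC,BHS}. These works assume a bracket condition. Lemma~\ref{Doeblin} needs none, thanks to a maximal rank argument modelled on Sussmann's orbit theorem~\cite{Sussmann}. The smoothing effect of a one-dimensional flow, used in Lemma~\ref{Pert}, is also exploited in~\cite{Loch}.

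\subsection{Organization of the Paper}
Sections~\ref{ModSec} and~\ref{ScaledSec} present the model, and Section~\ref{ResSec} the results. Theorem~\ref{Th1} is proved in Section~\ref{Proof1Sec}. Sections~\ref{CoupSec} and~\ref{PoisSec} prepare the proofs of Theorems~\ref{Th2} and~\ref{Th3}, which are given in Section~\ref{Proof2Sec}. Section~\ref{ExSec} contains the counterexamples. The Appendix deals with moments, ergodicity and the differentiability of $\Psi$.

\section{The Stochastic Model}\label{ModSec}

\subsection{Definitions and Notations}
Let $\mathcal P_1$ and $\mathcal P_2$ be independent Poisson processes on $\R_+^2$ with Lebesgue intensity, and $(\mathcal F_t)$ their filtration. The two spike trains are
\[
N_1(\diff t)=\mathcal P_1((0,\lambda],\diff t),\qquad N_2(\diff t)=\mathcal P_2((0,\beta(X(t-))],\diff t),
\]
with $\lambda>0$. Their compensated versions are $\widetilde N_1$ and $\widetilde N_2$. We write $\|z\|=\sum_i|z_i|$ on $\R^\ell$, $\odot$ for the coordinatewise product, and $\|\cdot\|_r$ for the $L^r(\P)$ norm.

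The weights lie in a closed interval $K_W$, not reduced to a point. A \emph{weight process} is a continuous adapted process $(W(t))$ in $K_W$. It has \emph{speed at most $\delta$} if its paths are $\delta$-Lipschitz.

\subsection{The Plasticity Process}
A weight process drives the fast variables $Y=(X,Z)$ and the cumulated input $\Gamma=(\Gamma_p,\Gamma_d)$ through
\begin{equation}\label{Fast}
\begin{cases}
\diff X=-X\diff t+W(t)N_1(\diff t)-g(X(t-))N_2(\diff t),\\
\diff Z=(k_0-\gamma\odot Z)\diff t+k_1(Z(t-))N_1(\diff t)+k_2(Z(t-))N_2(\diff t),\\
\diff\Gamma=n_0(Z)\diff t+n_1(Z(t-))N_1(\diff t)+n_2(Z(t-))N_2(\diff t),
\end{cases}
\end{equation}
with $\Gamma(0)=0$. Put $G_0(x)=x-g(x)$ and $G_j(z)=z+k_j(z)$ for $j=1,2$, and let $\mathcal U=\R_+^2\times K_W$. The following conditions hold throughout, for some $C_0\ge1$.

\medskip\noindent{\bf Assumptions A.}
\begin{itemize}
\item[(A1)] $I$ is a closed interval containing $0$, stable under $G_0$ and under $x\mapsto x+w$ for $w\in K_W$. The functions $\beta$ and $g$ are Borel on $I$, and
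\[
0\le\beta(x)\le C_0(1+x^+),\qquad -x^--C_0\le G_0(x)\le x^+.
\]
\item[(A2)] $\gamma\in(0,\infty)^\ell$, $k_0\in\R_+^\ell$, and $G_1,G_2$ are Borel maps of $\R_+^\ell$ into itself with $\|G_j(z)\|\le\|z\|+C_0$.
\item[(A3)] The functions $n_j=(n_{p,j},n_{d,j}):\R_+^\ell\to\R_+^2$ are Borel, with polynomial growth.
\item[(A4)] $\alpha\ge0$, $M$ is continuous on $\mathcal U$, and $|M(\omega,w)|\le C_0(1+|\omega|)(1+|w|)$. For every piecewise continuous c\`adl\`ag $\omega:\R_+\to\R_+^2$ and every starting point in $K_W$, the equation $\dot w=M(\omega(t),w)$ has a unique solution in $K_W$.
\end{itemize}
For closed $K_W$, the hypotheses of~\cite{RV} imply these, with $I=\R$. Assumptions~A also allow resets of $Z$, the function $M=\omega_p-w\omega_d$ of~\cite{RVa}, and the polynomial inputs of triplet rules, an extension suggested in~\cite{RVb}.

\section{The Scaled Process}\label{ScaledSec}
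The slow process $U_\eps=(\Omega_\eps,W_\eps)$ starts from $u_0=(\omega_0,w_0)\in\mathcal U$ and solves
\begin{equation}\label{Slow}
\Omega_\eps(t)=\omega_0-\alpha\int_0^t\Omega_\eps(s)\diff s+\eps\Gamma(t/\eps),\qquad \dot W_\eps=M(U_\eps),
\end{equation}
where~\eqref{Fast} is driven by $W(t)=W_\eps(\eps t)$ and starts from a fixed $(x_0,z_0)\in I\times\R_+^\ell$. This is the scaled system of~\cite{RV}, with the fast variables left on their own clock. It is well defined at all times, because $X^+$ does not increase between two points of $N_1$.

\subsection{Fast Processes}
Let $z^*=(k_{0,i}/\gamma_i)$, $y^*=(0,z^*)$ and $c_0=\min(1,\gamma_1,\dots,\gamma_\ell)$. Between spikes, $Y$ follows the flow
\[
\Phi_t(x,z)=(xe^{-t},\Phi_tz),\qquad \Phi_tz=z^*+e^{-\gamma t}\odot(z-z^*).
\]
At spikes it jumps according to $J_1^w(x,z)=(x+w,G_1(z))$ or $J_2(x,z)=(G_0(x),G_2(z))$. For a constant weight $w$, $Y$ is a Markov process with semigroup $(P^w_t)$. With $c_1=c_0/(4C_0^2)$, define
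\[
V(x,z)=1+x^++c_1(x^-+\|z\|),\qquad \Lambda_i=(N_1+N_2)((i,i+1])+\sup_{[i,i+1]}V(Y).
\]
On $[i,i+1]$, the path of $Y$ consists of at most $\Lambda_i$ arcs of the flow, each starting where $V\le\Lambda_i$. An estimate along arcs therefore gives a pathwise estimate, at the cost of a factor $\Lambda_i$.

From now on, $K$ denotes a compact interval of weights. The positive constants $C$, $c$ and the exponent $q$ may change from line to line. They may depend on $K$, but not on $\eps$ or on the weight process in $K$.

\begin{lemma}[Moments]\label{Mom}
For a weight process in $K$, $Y(0)=y$ and any $q\ge1$,
\[
\E[V(Y(t))^q]\le e^{-ct}V(y)^q+C,\qquad \sup_i\E[\Lambda_i^q]\le CV(y)^q .
\]
In particular $\Pi(V^q)\le C$ for any invariant distribution $\Pi$ of $(P_t^w)$, $w\in K$. If $H$ is predictable and $|H(t)|\le V(Y(t-))^q$, then for $T\ge1$ and $r\ge2$,
\begin{equation}\label{BDG}
\Big\|\sup_{t\le T}\Big|\int_0^tH\diff\widetilde N_j\Big|\Big\|_r\le C\sqrt T\,V(y)^{q+1}.
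\end{equation}
\end{lemma}
The proof is in Appendix~\ref{MomApp}.

\subsection{The Averaged Equation}
Put $\bar n(x,z)=n_0(z)+\lambda n_1(z)+\beta(x)n_2(z)$. Given invariant distributions $\Pi_w$, let $\Psi(w)=\Pi_w\bar n$. The averaged equation is
\begin{equation}\label{ODE}
\dot u=F(u),\quad u(0)=u_0,\qquad F(\omega,w)=\big(\Psi(w)-\alpha\omega,\ M(\omega,w)\big).
\end{equation}
Relation~\eqref{Slow} can be written as
\begin{equation}\label{Err}
\begin{gathered}
U_\eps(t)=u_0+\int_0^tF(U_\eps(s))\diff s+(\mathcal E_\eps(t),0),\\
\mathcal E_\eps(t)=\eps\Big(\Gamma(t/\eps)-\int_0^{t/\eps}\Psi(W(s))\diff s\Big).
\end{gathered}
\end{equation}
The last formula defines $\mathcal E_\eps$ for any weight process. Suppose that $U_\eps$ is bounded by a constant, and $W_\eps\in K$, before a stopping time $\tau$. Then the \emph{stopped weight} $W(t)=W_\eps((\eps t)\wedge\tau)$ lies in $K$ and has speed at most $C\eps$. Using it does not change $\mathcal E_\eps$ on $[0,\tau]$.

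Suppose now that $\Psi$ is continuous. Equation~\eqref{ODE} has local solutions in $\mathcal U$: delay the argument of $\Psi$ by $1/k$, solve step by step with~(A4), and apply Ascoli's theorem. Along a solution, as along a path of $U_\eps$, the coordinates of $e^{\alpha t}\omega(t)$ are non-decreasing. With~(A4) and Gronwall's lemma, this gives the following property of all these paths.
\begin{itemize}
\item[(P)] For $T,R_1>0$ there is $R_2\ge|u_0|$ such that, if $|u(t)|\le R_1$ for some $t\le T$, then $|u|\le R_2$ on $[0,t]$.
\end{itemize}
A maximal solution with a finite lifetime is unbounded, so it tends to infinity by~(P). We give it the value $\infty$ from its lifetime on. The set of these extended maximal solutions is $\Sol(u_0)$, and $\widehat d$ is a metric on the one-point compactification $\mathcal U\cup\{\infty\}$.

\section{Averaging Principle Results}\label{ResSec}

\subsection{Main Result}\ \par\medskip
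\noindent{\bf Assumptions B.} The functions $\beta,g,k_1,k_2$ are continuous. For each $w\in K_W$, the semigroup $(P^w_t)$ has a unique invariant distribution $\Pi_w$ on $I\times\R_+^\ell$, and $\bar n$ is continuous $\Pi_w$-almost everywhere.

\medskip
These conditions are either hypotheses of Theorem~4 of~\cite{RV} or part of its statement.

\begin{theorem}[Convergence]\label{Th1}
Under Assumptions~A and~B, $\Psi$ is continuous and the following hold.
\begin{enumerate}
\item For every $T>0$, as $\eps\to0$,
\begin{equation}\label{Funnel}
\inf_{u\in\Sol(u_0)}\ \sup_{t\le T}\widehat d\big(U_\eps(t),u(t)\big)\longrightarrow0\quad\text{in probability}.
\end{equation}
\item Suppose that $M$ extends to a $C^2$ function on $\R^3$. Put $M_1=\nabla M\cdot F$ and $\mathcal D=\{M=M_1=0\}$. If some $u\in\Sol(u_0)$ avoids $\mathcal D$, then $\Sol(u_0)=\{u\}$. Hence $U_\eps\to u$ in probability, for $\widehat d$, uniformly on compact subsets of $\R_+$.
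\item If in addition $\nabla M\ne0$ on $\{M=0\}\cap\mathcal U$, then this is the case for Lebesgue-almost every $u_0\in\mathcal U$ and every $(x_0,z_0)$.
\end{enumerate}
\end{theorem}
On an interval $[0,T]$ where no solution explodes, the solutions form a compact set. Part~(1) therefore contains the conclusion of Theorem~4 of~\cite{RV}. In Part~(2), a solution meets $\mathcal D$ exactly when $\dot w$ and $\ddot w$ vanish together. Part~(3) applies, for instance, to $M=\omega_p-\omega_d$ and $M=\omega_p-w\omega_d$.

\subsection{Rate of Convergence and Fluctuations}\label{CasesSec}
We use one stability condition for the neuron and one for the synapse.
\begin{itemize}
\item[(N)] On $I$, $\beta$ is Lipschitz and $G_0$ is $1$-Lipschitz.
\item[(S)] $G_1$ and $G_2$ are $1$-Lipschitz for $\|\cdot\|$, and for $j=0,1,2$,
\[
\int_0^1|n_j(\Phi_tz)-n_j(\Phi_tz')|\diff t\le C(1+\|z\|+\|z'\|)^q\|z-z'\|.
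\]
\end{itemize}
The condition on $n_j$ holds for Lipschitz functions. It holds for a threshold $\mathbf 1_{\{z_i\ge\theta\}}$ with $\theta\ne z^*_i$, since the flow crosses $\theta$ at a non-zero speed. It is preserved by sums and products of functions of polynomial growth. Thus (S) covers the all-to-all and nearest-neighbour pair rules of~\cite{RVc}, and the model of Section~\ref{SimpleSec} with $\theta_a>0$.

To dispense with~(S), suppose that $k_1,k_2$ are $C^1$ on a neighbourhood of $\R_+^\ell$. For $m\ge0$, $\mathbf j\in\{1,2\}^m$ and $s\in(0,\infty)^m$, put
\[
H_{\mathbf j}(s,z)=\Phi_{s_m}\circ G_{j_m}\circ\cdots\circ\Phi_{s_1}\circ G_{j_1}(z).
\]
Let $\rk(z)$ be the largest rank of the differential of $(s_0,s)\mapsto H_{\mathbf j}(s,\Phi_{s_0}z)$, over all $m$, $\mathbf j$ and positive times. Define
\[
\mathcal Z=\{z\in\R_+^\ell:\rk(z)=\rk(z^*)\}.
\]
This set contains the rest point $z^*$, and Lemma~\ref{Rank} shows that it is closed and invariant. It is the whole of $\R_+^\ell$ when $\rk(z^*)=\ell$. For $\ell=1$, this happens as soon as $k_1(z^*)\ne0$ or $k_2(z^*)\ne0$.

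We consider three cases, each with a state space $E$ and a set of weights $K_*$.
\begin{itemize}
\item[(a)] {\sc Stable neuron.} (N) holds and $k_1,k_2$ are $C^1$ as above. Either $\beta>0$ on $I$, or $\beta(0)>0$ and $k_1,k_2$ are real analytic. Here $E=I\times\mathcal Z$ and $K_*=K_W$.
\item[(b)] {\sc Stable synapse.} (S) holds. Here $E=I\times\R_+^\ell$ and $K_*=K_W\setminus\{0\}$.
\item[(c)] {\sc Both.} (N) and (S) hold. Here $E=I\times\R_+^\ell$ and $K_*=K_W$.
\end{itemize}
In Case~(a), $G_1,G_2$ may be expanding and the $n_j$ are merely Borel. In Case~(b), $\beta$ and $g$ are merely Borel. Assumptions~B are not required.

\begin{theorem}[Rate]\label{Th2}
Suppose that Assumptions~A and one of the three cases hold, that $M$ is locally Lipschitz, and that $(x_0,z_0)\in E$ and $w_0\in K_*$. For $w\in K_*$, the semigroup $(P^w_t)$ has a unique invariant distribution $\Pi_w$ on $E$, and $\Psi$ is locally Lipschitz on $K_*$. Let $u=(\omega,w)$ be the unique maximal solution of~\eqref{ODE} in $\R_+^2\times K_*$, and $T^*$ its lifetime. For $T<T^*$ and $r\ge1$,
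\[
\E\Big[1\wedge\sup_{t\le T}|U_\eps(t)-u(t)|^r\Big]\le C\eps^{r/2},\qquad 0<\eps\le1 .
\]
In Cases~(a) and~(c), Relation~\eqref{Funnel} also holds for every $T$, with $\Sol(u_0)=\{u\}$.
\end{theorem}
Suppose that Assumptions~B hold in Case~(a). Then the two definitions of $\Pi_w$ agree, and Theorems~\ref{Th1} and~\ref{Th2} together give convergence for every initial state, even if $z_0\notin\mathcal Z$.

For the stationary fast process with weight $w$, let $\Sigma(w)=\lim_{t\to\infty}t^{-1}\operatorname{Cov}\Gamma(t)$. This limit is computed in Relation~\eqref{Sigma} below.

\begin{theorem}[Fluctuations]\label{Th3}
In the setting of Theorem~\ref{Th2}, $\Sigma$ is well defined and continuous on $K_*$. Let $0<T<T^*$.
\begin{enumerate}
\item If $F$ is differentiable at $u(t)$ for almost every $t\le T$, then $(U_\eps-u)/\sqrt\eps$ converges in distribution in $D([0,T],\R^3)$ to the Gaussian process
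\[
\xi(t)=\int_0^tDF(u(s))\xi(s)\diff s+\Big(\int_0^t\Sigma(w(s))^{1/2}\diff B(s),\ 0\Big),
\]
where $B$ is a standard planar Brownian motion.
\item This hypothesis holds if $M$ is $C^1$ and $\dot w(t)\ne0$ for almost every $t$. In Cases~(a) and~(c), it also holds if $M$ is $C^1$ and either $\beta,g$ are $C^1$ or $w(t)\ne0$ for almost every $t$.
\item Suppose that, for some $a\in\{p,d\}$, $n_{a,0}$ is continuous at $z^*$ and $\Psi_a(w_0)\ne n_{a,0}(z^*)$. Then, with no differentiability assumption,
\[
\liminf_{\eps\to0}\eps^{-1/2}\,\E\Big[1\wedge\sup_{t\le T}|U_\eps(t)-u(t)|\Big]>0 .
\]
\end{enumerate}
\end{theorem}
The condition in Part~(3) says that spiking changes the mean input. We obtain no rate when neither (N) nor (S) holds, nor in Case~(b) once the weight has reached $0$.

\subsection{Steps of the Proof}
\begin{enumerate}
\item Section~\ref{Proof1Sec}. The error $\mathcal E_\eps$ vanishes as long as $U_\eps$ is bounded, and Property~(P) removes this restriction. Uniqueness for~\eqref{ODE} can only fail on $\mathcal D$, and almost no trajectory reaches $\mathcal D$.
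\item Section~\ref{CoupSec}. The unstable component is coupled exactly, by varying spike times. The stable component then contracts. This gives exponential ergodicity.
\item Sections~\ref{PoisSec} and~\ref{Proof2Sec}. The solution of the Poisson equation is H\"older in $w$, with an exponent above $1/2$. As a result, $\mathcal E_\eps$ is a martingale up to a term of order $\eps^{3/4}$.
\end{enumerate}

\section{Proof of the Averaging Principle}\label{Proof1Sec}

\subsection{Occupation Measures}
\begin{lemma}\label{Feller}
Suppose that $\beta,g,k_1,k_2$ are continuous. Let $h$ be bounded and continuous, $t>0$ and $w\in K$. Then $P_t^wh$ is continuous. Moreover, $\E_y[h(Y(t))]-P_t^wh(y)$ tends to $0$ as $\delta\to0$, uniformly over $y$ in a compact set and over weight processes in $K$ with $\sup_{[0,t]}|W-w|\le\delta$.
\end{lemma}
\begin{proof}
Fix $y$, and let $X^w$ be the potential started from $y$ with constant weight $w$. Almost surely, no point of $\mathcal P_2$ lies on the graph of $s\mapsto\beta(X^w(s-))$. Fix such a realization. Since $X^+\le x^++CN_1([0,t])$ on $[0,t]$, only finitely many points of $\mathcal P_2$ can be accepted as spikes when the initial state is near $y$. By induction on these points and those of $N_1$, the same points are accepted when the initial state and the weight path are close enough to $(y,w)$. So $Y(t)$ is a continuous function of these data at $(y,w)$. Dominated convergence and compactness give both claims.
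\end{proof}

\begin{proposition}\label{LLN}
Under Assumptions~A and~B, $\Psi$ is continuous. For weight processes in $K$ with speed at most $C\eps$, $\sup_{t\le T}|\mathcal E_\eps(t)|\to0$ in $L^1$.
\end{proposition}
\begin{proof}
Let $T_k\to\infty$. Consider fast processes $Y_k$ with bounded initial states, whose weights stay within $\delta_k\to0$ of a fixed $w\in K$ on $[0,2T_k]$. Put $\mu_k=T_k^{-1}\int_0^{T_k}\delta_{Y_k(s)}\diff s$. We first show that
\begin{equation}\label{Occ}
\mu_k(\bar n)\longrightarrow\Psi(w)\quad\text{in }L^1 .
\end{equation}
By Lemma~\ref{Mom}, $\E[\mu_k(V^q)]\le C$, so the random measures $\mu_k$ are tight. Let $h$ be bounded and continuous, and let $t>0$. Lemmas~\ref{Mom} and~\ref{Feller} give, in $L^1$,
\[
\mu_k(P^w_th-h)=\frac1{T_k}\int_0^{T_k}\Big(\E[h(Y_k(s+t))\mid\mathcal F_s]-h(Y_k(s+t))\Big)\diff s+o(1).
\]
The integrands at times $s$ and $s'$ are bounded, and orthogonal when $|s-s'|>t$. So the right-hand side tends to $0$. Take rational $t$ and a countable determining family of functions $h$. Since $P^w_th$ is continuous, every limit in distribution of $\mu_k$ is almost surely invariant, hence equal to $\Pi_w$. The almost everywhere continuity of $\bar n$ and the bound $\E[\mu_k(|\bar n|^2)]\le C$ now give~\eqref{Occ}.

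If $w_k\to w$, use the constant weight $w_k$. By~\eqref{Occ} at $w_k$, we can choose $T_k\ge k$ with $\E|\mu_k(\bar n)-\Psi(w_k)|\le1/k$. Then~\eqref{Occ} at $w$ gives $\Psi(w_k)\to\Psi(w)$.

Finally, cut $[0,T/\eps]$ into blocks of length $\eps^{-1/2}$, and let $A_i$ be the average of $\bar n(Y)-\Psi(W)$ over block $i$, which starts at time $t_i$. The weight varies by at most $C\sqrt\eps$ over two consecutive blocks. By~\eqref{Occ}, the continuity of $\Psi$ and a subsequence argument, $\E[|A_i|\mid\mathcal F_{t_i}]$ is bounded on $\{V(Y(t_i))\le R\}$ by a deterministic $o(1)$ which does not depend on $i$. The complementary event contributes at most $C/\sqrt R$ to $\E|A_i|$. Hence $\sup_i\E|A_i|\to0$. The last, incomplete block contributes $O(\eps^{1/4})$ to $\sup|\mathcal E_\eps|$ in $L^2$, as one sees by bounding a maximum of squares by their sum. The martingale $\eps(\Gamma(t/\eps)-\int_0^{t/\eps}\bar n(Y)\diff s)$ is $O(\sqrt\eps)$ by~\eqref{BDG}.
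\end{proof}

\subsection{The Maximal Time Interval}
Let $\tau_R=\inf\{t:|U_\eps(t)|\ge R\}$. Part~(1) of Theorem~\ref{Th1} follows from Proposition~\ref{LLN}, applied to the weight stopped at $\tau_R$, and from the next lemma.

\begin{lemma}\label{Stab}
Let $\Psi$ be continuous on $K_W$ and $T,\eta>0$. There are $R,\delta>0$ such that the infimum in~\eqref{Funnel} is at most $2\eta$ whenever $|\mathcal E_\eps|\le\delta$ on $[0,T\wedge\tau_R]$.
\end{lemma}
\begin{proof}
Choose $R_1$ so that $\{|u|\ge R_1\}\cup\{\infty\}$ has $\widehat d$-diameter at most $\eta$. Take $R_2$ from~(P) and put $R=R_2+1$. Suppose that no $\delta$ works. Then there are paths $U_k$ which violate the conclusion, and whose errors tend to $0$ uniformly up to the corresponding times $t_k=T\wedge\tau_R$.

By~\eqref{Err}, the stopped paths $U_k(\cdot\wedge t_k)$ are uniformly Lipschitz up to a vanishing error. Along a subsequence, $t_k\to t_\infty$ and they converge uniformly. The limit solves~\eqref{ODE} on $[0,t_\infty]$, and we extend it to some $u\in\Sol(u_0)$. Then $\sup_{[0,t_k]}|U_k-u|\to0$. If $t_k<T$, then $|U_k(t_k)|\ge R$, so $|u(t_k)|>R_2$ for large $k$. By~(P), both paths stay in $\{|u|\ge R_1\}\cup\{\infty\}$ on $[t_k,T]$. Their distance on $[0,T]$ is thus eventually at most $2\eta$, a contradiction.
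\end{proof}

\subsection{Uniqueness for the Averaged Equation}
Extend $\Psi$ continuously to $\R$, so that $F$ and $\mathcal D$ are defined on $\R^3$. Along any solution, $\dot w=M(u)$ and $\ddot w=M_1(u)$.

\begin{proof}[Proof of Theorem~\ref{Th1}, Part (2)]
It suffices to prove local forward uniqueness from a point $u_0\notin\mathcal D$. For small times, the weights of any two solutions are strictly monotone in the same direction, say increasing. Parametrize both solutions by $\zeta=w-w_0\in[0,\zeta_0]$, and put $m(\zeta)=M(\omega(\zeta),w_0+\zeta)$. Then
\begin{gather*}
m(\zeta)^2=M(u_0)^2+2\int_0^\zeta M_1(\omega(v),w_0+v)\diff v,\\
\omega(\zeta)=\omega_0+\int_0^\zeta\frac{\Psi(w_0+v)-\alpha\omega(v)}{m(v)}\diff v .
\end{gather*}
Either $M(u_0)>0$, or $M(u_0)=0$ and $M_1(u_0)>0$. In both cases $m(\zeta)\ge c\sqrt\zeta$ for small $\zeta$.

Denote the second solution with primes, and let $\Delta=\sup_{[0,\zeta_0]}|\omega-\omega'|$. The function $M_1$ is locally Lipschitz in $\omega$, locally uniformly in $w$. So $|m^2-m'^2|\le C\zeta\Delta$, and therefore $|1/m-1/m'|\le C\Delta/\sqrt\zeta$. The equation for $\omega$ gives $\Delta\le C\sqrt{\zeta_0}\,\Delta$, so $\Delta=0$ when $\zeta_0$ is small. The time parametrizations $t(\zeta)=\int_0^\zeta\diff v/m(v)$ then agree too.
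\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}, Part (3)]
Let $B_R$ be the open ball of radius $R$. Let $\mathcal B$ be the set of $u_0\in\mathcal U$ from which a solution in $\mathcal U$ reaches $\mathcal D$ by time $R$ without leaving $B_R$. We must show that $\mathcal B$ is null for every $R$. Put $\mathcal D_R=\mathcal D\cap\mathcal U\cap\overline{B_R}$. Let $\chi\ge0$ be a compactly supported $C^1$ function equal to $1$ on $\mathcal D_R$.

Mollify $\Psi$ to obtain $C^1$ fields $F_k\to F$, locally uniformly. Their divergence is $-2\alpha+\partial_wM$, which is bounded on $B_R$ independently of $k$. Let $\mathcal B_k$ be the open set of points from which the flow of $F_k$ reaches $\{\chi>1/2\}$ by time $R$ without leaving $B_R$. From a point of $\mathcal B$, the solution is unique up to its first visit to $\mathcal D$. By Ascoli's theorem, the approximate flows converge to it up to that time. Hence $\mathcal B\subset\liminf_k\mathcal B_k$.

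Integrate $F_k\cdot\nabla\chi$ along the flow of $F_k$, and change variables with Liouville's formula. This gives
\begin{equation}\label{Flux}
\tfrac12\Leb(\mathcal B_k)\le\int\chi+Re^{CR}\int|F_k\cdot\nabla\chi| .
\end{equation}
So the outer measure of $\mathcal B$ is at most $C\int(\chi+|F\cdot\nabla\chi|)$, with $C$ independent of $\chi$.

Fix a compact neighbourhood $\mathcal O$ of $\mathcal D_R$ on which $\nabla M\ne0$. Then $\Leb(\mathcal O\cap\{|M|\le r\})\le Cr$ for $r>0$. Given $\eta>0$, choose a smooth $\chi_1$ with values in $[0,1]$, equal to $1$ on $\mathcal D_R$ and supported in $\mathcal O\cap\{|M_1|<\eta\}$. Take $\chi=\chi_0(M/r)\chi_1$, where $\chi_0\ge0$ is smooth, supported in $[-1,1]$, and $\chi_0(0)=1$. Then
\[
\chi+|F\cdot\nabla\chi|\le(C\eta/r+C_\eta)\,\mathbf 1_{\mathcal O\cap\{|M|\le r\}} .
\]
The outer measure of $\mathcal B$ is thus at most $C\eta+CC_\eta r$. Let $r\to0$, and then $\eta\to0$.
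\end{proof}

\section{A Coupling Property}\label{CoupSec}
In Sections~\ref{CoupSec} to~\ref{Proof2Sec}, one of Cases~(a), (b), (c) holds, and $K\subset K_*$ is a compact interval. In Case~(b), $|w|$ is therefore bounded below on $K$.

\subsection{A Minorization without Bracket Condition}
\begin{lemma}\label{Rank}
In Case~(a), $\rk(z)\ge\rk(z^*)$ for all $z$. The set $\mathcal Z$ is closed, and stable under $\Phi_t$, $G_1$ and $G_2$.
\end{lemma}
\begin{proof}
The function $\rk$ is lower semicontinuous. For $t>0$, every map in the definition of $\rk(\Phi_tz)$ or $\rk(G_j(\Phi_tz))$ is a restriction of a map in the definition of $\rk(z)$, up to a shift of time. So both ranks are at most $\rk(z)$. Letting $t\to\infty$ in the first gives $\rk(z^*)\le\rk(z)$. Letting $t\to0$ in the second gives $\rk(G_j(z))\le\rk(z)$. Thus $\mathcal Z=\{\rk\le\rk(z^*)\}$ has the stated properties.
\end{proof}

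\begin{lemma}\label{Doeblin}
In Case~(a), let $R,b>0$. There is a probability distribution $\nu$, and for every large $T$ there is $\eta>0$, such that
\[
\P^w_y\big(Z(T)\in\cdot\,,\ |X(T)|\le b\big)\ge\eta\,\nu(\cdot)
\]
for all $w\in K$ and all $y\in E$ with $V(y)\le R$.
\end{lemma}
\begin{proof}
Let $k=\rk(z^*)$. If $k=0$, then $\mathcal Z=\{z^*\}$ and it suffices to consider the event that there is no spike in $[0,T]$. Suppose that $k\ge1$. Since $z^*$ is fixed by the flow, there are $\mathbf j\in\{1,2\}^m$ and $\bar s$ such that $H=H_{\mathbf j}$ has an $s$-differential of rank $k$ at $(\bar s,z^*)$.

As long as there have been at most $m$ spikes, $|X|\le C_1$, where $C_1$ depends only on $R$, $K$ and $m$. Increasing $\bar s_m$ does not change the rank, so we may assume that $C_1e^{-\bar s_m}<b$. In the analytic case, a non-zero minor is an analytic function on $(0,\infty)^m$. We may then take all the $\bar s_i$ so large that $\beta>\beta(0)/2$ on $I\cap\{|x|\le C_1e^{-\bar s_i}\}$.

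\smallskip\noindent\emph{All nearby states lead to the same manifold.}
Choose coordinate projections $\pi:\R^\ell\to\R^k$ and $\pi':\R^m\to\R^{m-k}$ such that $\Theta(s,z)=(\pi H(s,z),\pi's)$ has an invertible $s$-differential at $(\bar s,z^*)$. By the inverse function theorem, $\Theta(\cdot,z)$ has a local inverse $\sigma(a,a',z)$. It is $C^1$ on a product $O_1\times O_2\times O_3$ of open balls centred at $\pi H(\bar s,z^*)$, $\pi'\bar s$ and $z^*$. For $z\in\mathcal Z\cap O_3$ and $t>0$, we have $\Phi_tz\in O_3$, and we set
\[
\Xi(a,a',t)=H\big(\sigma(a,a',\Phi_tz),\Phi_tz\big).
\]
This map factors through $(t,s)\mapsto H(s,\Phi_tz)$, so its rank is at most $\rk(z)=k$. Since $\pi\Xi=a$, the derivatives in $a$ span the image of its differential, and $\pi$ is injective on this image. The derivatives in $a'$ and $t$ are annihilated by $\pi$, so they vanish.

Let $t\to0$ and $t\to\infty$. We find that $H(\sigma(a,a',z),z)$ equals $\Xi_0(a):=H(\sigma(a,\pi'\bar s,z^*),z^*)$. Consequently, for $s$ in a small closed ball $O$ around $\bar s$ and $z\in\mathcal Z$ close to $z^*$,
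\begin{equation}\label{Leaf}
H(s,z)=\Xi_0(\pi H(s,z)).
\end{equation}

\smallskip\noindent\emph{Minorization.}
Consider the event that the spikes in $[0,T]$ have types $\mathbf j$ and cut this interval into pieces of lengths $T-\|s\|,s_1,\dots,s_m$, with $s\in O$. Take $O$ small and $T$ large. On this event $|X(T)|\le b$, the total spike rate is bounded above, and the rates of the required spikes are bounded below. So $s$ has a density at least $c_T>0$ on $O$, uniformly in $y$ and $w$. Moreover $Z(T)=H(s,\Phi_{T-\|s\|}z)$.

As $T\to\infty$, the map $s\mapsto\Theta(s,\Phi_{T-\|s\|}z)$ converges in $C^1(O)$ to $\Theta(\cdot,z^*)$, uniformly for bounded $z$. For large $T$, its image therefore contains a fixed product of balls $O_1'\times O_2'\subset O_1\times O_2$. As this map is uniformly Lipschitz, the image of Lebesgue measure on $O$ dominates a multiple of Lebesgue measure on $O_1'\times O_2'$. By~\eqref{Leaf}, $Z(T)$ is the image by $\Xi_0$ of the first component of this map. We can thus take for $\nu$ the image by $\Xi_0$ of the uniform distribution on $O_1'$.
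\end{proof}

\subsection{Contraction}
Run two copies $Y,Y'$ with the same constant weight and the same Poisson processes. Let $\tau$ be the first time that one has a spike and the other has not.

Under~(S), if $x=x'$, then $X=X'$, $\tau=\infty$ and
\begin{equation}\label{CoupZ}
\|Z(t)-Z'(t)\|\le e^{-c_0t}\|z-z'\|.
\end{equation}
If $x\ne x'$, Relation~\eqref{CoupZ} still holds for $t<\tau$.

Under~(N), $|X(t)-X'(t)|\le e^{-t}|x-x'|$ for $t<\tau$. The intensity of $\tau$ is $|\beta(X)-\beta(X')|$, which is at most $L_\beta e^{-t}|x-x'|$, where $L_\beta$ is the Lipschitz constant of $\beta$. With Lemma~\ref{Mom}, this gives $\P(\tau<\infty)\le L_\beta|x-x'|$ and
\begin{equation}\label{CoupX}
\E\big[(V(Y(\tau))+V(Y'(\tau)))^q;\tau<\infty\big]\le C(V(y)+V(y'))^q|x-x'|.
\end{equation}

With $L=1+4L_\beta$, define a distance on $E$ by
\[
\rho(y,y')=\begin{cases}
\mathbf 1_{\{z\ne z'\}}\vee(1\wedge L|x-x'|)&\text{in Case (a)},\\
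\mathbf 1_{\{x\ne x'\}}\vee(1\wedge\|z-z'\|)&\text{in Case (b)},\\
1\wedge(L|x-x'|+\|z-z'\|)&\text{in Case (c)}.
\end{cases}
\]

\begin{lemma}[Coupling]\label{Coup}
Let $R>0$. For every large $T$ there is $\eta\in(0,1/2]$ such that, for $w\in K$, the distributions $P^w_T(y,\cdot)$ and $P^w_T(y',\cdot)$ have a coupling $(Y,Y')$ with
\begin{enumerate}
\item $\E[\rho(Y,Y')]\le\rho(y,y')/2$, if $\rho(y,y')<1$;
\item $\E[\rho(Y,Y')]\le1-\eta$, if $V(y),V(y')\le R$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\rho(y,y')<1$, the coupling above gives $\E[\rho(Y,Y')]\le(1/4+e^{-c_0T})\rho(y,y')$, which proves~(1). For~(2), it is enough to achieve $\rho(Y,Y')\le1/2$ with a probability bounded below.

In Case~(a), apply Lemma~\ref{Doeblin} with $b=1/(4L)$. The two distributions have parts with the same $z$-marginal $\eta\nu$, and we couple these parts so that $Z=Z'$.

In Case~(b), fix $S$ large and consider the event that the only spike in $[0,T]$ is a point of $N_1$ at a time $T-s$, with $s\in[S,S+1]$. On this event $\|Z(T)-z^*\|\le1/4$ and $X(T)=xe^{-T}+we^{-s}$. For large $T$, $X(T)$ then has a density bounded below on the interval $w\cdot[e^{-S-2/3},e^{-S-1/3}]$, which does not depend on $y$. We couple the corresponding parts so that $X=X'$.

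In Case~(c), run the copies independently and ask that neither has a spike.
\end{proof}

\begin{proposition}[Ergodicity]\label{Ergo}
For $w\in K$, $(P^w_t)$ has a unique invariant distribution $\Pi_w$ on $E$. Let $q\ge1$, and let $h$ be a Borel function with
\begin{equation}\label{Class}
|h(y)-h(y')|\le\rho(y,y')^{1/2}(V(y)+V(y'))^q .
\end{equation}
Then $|P^w_th-\Pi_wh|\le Ce^{-ct}V^q$, uniformly in $w\in K$ and in $h$.
\end{proposition}
This follows from Lemma~\ref{Coup} by the method of~\cite{HMS}. Since the process need not be Feller in Case~(b), the proof is given in Appendix~\ref{ErgoApp}.

\section{The Poisson Equation}\label{PoisSec}

\subsection{Existence}
\begin{definition}\label{Adm}
A Borel function $f$ on $E$ is \emph{admissible} if $|f|\le CV^q$ and, writing $\overline V$ for the sum of the values of $V$ at the two points concerned,
\begin{align}
|f(x,z)-f(x',z)|&\le C\,\overline V^q|x-x'|&&\text{in Cases (a), (c)},\label{AdmX}\\
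\int_0^1|f(\Phi_t(x,z))-f(\Phi_t(x,z'))|\diff t&\le C\,\overline V^q\|z-z'\|&&\text{in Cases (b), (c)}.\label{AdmZ}
\end{align}
\end{definition}
Admissible functions form an algebra, which contains $\beta$ and the coordinates of the $n_j$ and of $\bar n$. In this section $f$ is admissible, and the constants depend on $f$ only through those of Definition~\ref{Adm}. Put
\[
\phi_{w,t}=\int_0^tP^w_s(f-\Pi_wf)\diff s .
\]

\begin{proposition}\label{Corr}
For $w\in K$, $\phi_{w,t}$ converges pointwise as $t\to\infty$. The function $\phi_w=\phi_{w,\infty}-\phi_{w,\infty}(y^*)$ satisfies $|\phi_w|\le CV^q$ and
\begin{align}
|\phi_w(x,z)-\phi_w(x',z)|&\le C\,\overline V^q|x-x'|&&\text{in Cases (a), (c)},\label{LipX}\\
|\phi_w(x,z)-\phi_w(x,z')|&\le C\,\overline V^q\|z-z'\|&&\text{in Cases (b), (c)}.\label{LipZ}
\end{align}
For every $y$, the map $t\mapsto\phi_w(\Phi_ty)$ is absolutely continuous, with derivative
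\begin{equation}\label{Poisson}
\big(\Pi_wf-f-\lambda(\phi_w\circ J_1^w-\phi_w)-\beta\,(\phi_w\circ J_2-\phi_w)\big)(\Phi_ty).
\end{equation}
\end{proposition}
\begin{proof}
In Cases~(b) and~(c), couple copies started from $(x,z)$ and $(x,z')$. Apply~\eqref{AdmZ} and~\eqref{CoupZ} on each arc:
\[
\int_i^{i+1}|f(Y)-f(Y')|\diff s\le Ce^{-c_0i}(\Lambda_i+\Lambda_i')^{q+1}\|z-z'\|.
\]
Taking expectations and summing over $i$ gives~\eqref{LipZ} for $\phi_{w,t}$, uniformly in $t$.

In Cases~(a) and~(c), couple copies started from $y=(x,z)$ and $y'=(x',z)$. They have the same $Z$ before $\tau$. By the strong Markov property,
\begin{multline*}
\phi_{w,t}(y)-\phi_{w,t}(y')=\E\int_0^{t\wedge\tau}(f(Y)-f(Y'))\diff s\\
+\E\big[\phi_{w,t-\tau}(Y(\tau))-\phi_{w,t-\tau}(Y'(\tau));\tau\le t\big].
\end{multline*}
By~\eqref{AdmX} and~\eqref{CoupX}, Relation~\eqref{LipX} holds for $\phi_{w,t}$ as soon as $|\phi_{w,s}|\le CV^q$ for all $s\le t$.

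For $t\le1$, this growth bound follows from Lemma~\ref{Mom}. So in each case a fixed multiple of $\phi_{w,t}$ satisfies~\eqref{Class} for $t\le1$. Also $\Pi_w\phi_{w,t}=0$. Proposition~\ref{Ergo} then gives
\[
|\phi_{w,i+t}-\phi_{w,i}|=|P^w_i\phi_{w,t}|\le Ce^{-ci}V^q,\qquad t\le1 .
\]
Hence $\phi_{w,t}$ converges and is bounded by $CV^q$ for all $t$. Relations~\eqref{LipX} and~\eqref{LipZ} follow.

Apply the strong Markov property to $\phi_{w,T}$ at the minimum of $t$ and the first spike time, and let $T\to\infty$. With $A(t)=\int_0^t(\lambda+\beta(xe^{-s}))\diff s$, we get
\[
\phi_w(y)=e^{-A(t)}\phi_w(\Phi_ty)+\int_0^te^{-A(s)}\big(f-\Pi_wf+\lambda\,\phi_w\circ J_1^w+\beta\,\phi_w\circ J_2\big)(\Phi_sy)\diff s .
\]
Solving for $\phi_w(\Phi_ty)$ and differentiating gives~\eqref{Poisson}.
\end{proof}

Define $D_{w,w'}=\lambda(\phi_w\circ J_1^{w'}-\phi_w\circ J_1^w)$. For any weight process in $K$, Relation~\eqref{Poisson} gives the pathwise identity
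\begin{multline}\label{Ito}
\diff\phi_w(Y(t))=\big(\Pi_wf-f+D_{w,W(t)}\big)(Y(t))\diff t\\
+(\phi_w\circ J_1^{W(t)}-\phi_w)(Y(t-))\widetilde N_1(\diff t)+(\phi_w\circ J_2-\phi_w)(Y(t-))\widetilde N_2(\diff t).
\end{multline}

\subsection{Dependence on the Weight}
For $0<\delta\le1$, put $\kappa_{w,\delta}(y)=\delta$ in Cases~(a) and~(c), and $\kappa_{w,\delta}(y)=1\wedge(\delta/|x+w|)$ in Case~(b).

\begin{lemma}\label{Pert}
For $w,w'\in K$ with $|w-w'|\le\delta$, and $t\le1$,
\begin{gather}
|D_{w,w'}|\le CV^q\kappa_{w,\delta},\qquad\int_0^1\kappa_{w,\delta}(\Phi_sy)\diff s\le C\delta^{3/4},\label{PertAbs}\\
\Big|\int_0^tD_{w,w'}(\Phi_sy)\diff s\Big|\le C\delta V(y)^q .\label{PertInt}
\end{gather}
\end{lemma}
\begin{proof}
In Cases~(a) and~(c), everything follows from~\eqref{LipX}. Consider Case~(b). For $s\le1$, Relations~\eqref{LipZ} and~\eqref{Poisson} give
\[
|\phi_w(xe^{-s},z)-\phi_w(x,z)|\le|\phi_w(xe^{-s},z)-\phi_w(xe^{-s},\Phi_sz)|+|\phi_w(\Phi_sy)-\phi_w(y)|,
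\]
which is at most $CsV(y)^q$. If $|x+w|\ge2\delta$, the ratio $(x+w')/(x+w)$ equals $e^{\pm s}$ with $s\le2\delta/|x+w|$. This proves the first bound of~\eqref{PertAbs} for such $x$. For the other $x$, it follows from the growth bound on $\phi_w$.

The point $xe^{-s}$ moves monotonically, with speed at least $|w|/2$ when it is within $|w|/2$ of $-w$. So for all $a>0$,
\[
\Leb\{s\le1:|xe^{-s}+w|\le a\}\le4a/|w| .
\]
The integral in~\eqref{PertAbs} is therefore at most $\int_0^1(1\wedge(C\delta/v))\diff v\le C\delta^{3/4}$.

For~\eqref{PertInt}, the times at which $|xe^{-s}|<|w|/2$ are handled by the pointwise bound. At the remaining times, $b=xe^{-s}$ runs through an interval $\mathcal I$ on which $|b|\ge|w|/2$, and $|\mathcal I|\le|x|$. Put
\[
\theta(a,b)=|b|^{-1}\phi_w\big(a,G_1(\Phi_{\log(x/b)}z)\big),\qquad b\in\mathcal I .
\]
For $a\in\mathcal I+K$, this function is bounded by $CV(y)^q$. By~\eqref{LipZ}, it is $CV(y)^q$-Lipschitz in $b$. The remaining part of the integral equals $\lambda$ times
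\[
\int_{\mathcal I+w'}\theta(a,a-w')\diff a-\int_{\mathcal I+w}\theta(a,a-w)\diff a .
\]
The two domains differ by a set of length at most $2\delta$. On their intersection, the integrands differ by at most $C\delta V(y)^q$. This proves~\eqref{PertInt}.
\end{proof}

\begin{proposition}\label{Reg}
For $w,w'\in K$,
\[
|\Pi_wf-\Pi_{w'}f|\le C|w-w'|,\qquad|\phi_w-\phi_{w'}|\le C|w-w'|^{3/4}V^q .
\]
\end{proposition}
\begin{proof}
We may assume that $0<\delta=|w-w'|\le1$. Take expectations in~\eqref{Ito} with the constant weight $w'$, and use~\eqref{PertInt} on each arc:
\begin{equation}\label{Duh}
\Big|P^{w'}_t\phi_w-\phi_w-\int_0^tP^{w'}_s(\Pi_wf-f)\diff s\Big|\le C(1+t)\delta V^q .
\end{equation}
Integrating against $\Pi_{w'}$, with $t=1$, gives the first claim.

The left-hand side of~\eqref{Duh} vanishes when $w$ is replaced by $w'$. So $h=\phi_w-\phi_{w'}$ satisfies $|P^{w'}_th-h|\le C(1+t)\delta V^q$. By Proposition~\ref{Corr}, a fixed multiple of $h$ satisfies~\eqref{Class}. Hence
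\[
|h-\Pi_{w'}h|\le C\big((1+t)\delta+e^{-ct}\big)V^q .
\]
Take $t=\delta^{-1/4}$, and use $h(y^*)=0$ to bound $\Pi_{w'}h$.
\end{proof}

\begin{proposition}[Martingale Approximation]\label{Dec}
Consider a weight process in $K$ with speed at most $C\eps$, and put $w_s=W(\lfloor s\rfloor)$. Then
\begin{multline*}
\int_0^t\big(f(Y(s))-\Pi_{W(s)}f\big)\diff s=\int_0^t(\phi_{w_s}\circ J_1^{W(s)}-\phi_{w_s})(Y(s-))\widetilde N_1(\diff s)\\
+\int_0^t(\phi_{w_s}\circ J_2-\phi_{w_s})(Y(s-))\widetilde N_2(\diff s)+\mathcal R(t),
\end{multline*}
where $\|\sup_{t\le T/\eps}\eps|\mathcal R(t)|\|_r\le C\eps^{3/4}$ for all $r\ge4$, with $C$ depending on $T$, $r$ and $Y(0)$.
\end{proposition}
\begin{proof}
Apply~\eqref{Ito} on $(i,i+1]$ with $w=W(i)$, and sum over $i$. The remainder consists of the two end values of $\phi$ and, for each $i$, of the three terms
\[
(\phi_{W(i+1)}-\phi_{W(i)})(Y(i+1)),\quad\int D_{W(i),W(s)}(Y(s))\diff s,\quad\int(\Pi_{W(i)}f-\Pi_{W(s)}f)\diff s .
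\]
By Proposition~\ref{Reg} and Relation~\eqref{PertAbs}, each of these is at most $C\eps^{3/4}\Lambda_i^q$ in absolute value. Therefore
\[
\sup_{t\le T/\eps}|\mathcal R(t)|\le C\max_{i\le T/\eps}\Lambda_i^q+C\eps^{3/4}\sum_{i\le T/\eps}\Lambda_i^q .
\]
By Lemma~\ref{Mom}, the maximum is $O(\eps^{-1/r})$ in $L^r$ and the sum is $O(1/\eps)$.
\end{proof}

\section{Proof of the Rate and of the Central Limit Theorem}\label{Proof2Sec}
Let $\phi_w$ now be the $\R^2$-valued solution of the Poisson equation for $f=\bar n$. Put
\begin{gather*}
\Delta_1^{w,w'}=n_1+\phi_w\circ J_1^{w'}-\phi_w,\qquad\Delta_2^w=n_2+\phi_w\circ J_2-\phi_w,\\
Q_{w,w'}=\lambda\,\Delta_1^{w,w'}(\Delta_1^{w,w'})^{\mathsf T}+\beta\,\Delta_2^w(\Delta_2^w)^{\mathsf T},\\
\mathcal M(t)=\int_0^t\Delta_1^{w_s,W(s)}(Y(s-))\widetilde N_1(\diff s)+\int_0^t\Delta_2^{w_s}(Y(s-))\widetilde N_2(\diff s).
\end{gather*}
For a weight process in $K$ with speed at most $C\eps$, Proposition~\ref{Dec} and Relation~\eqref{BDG} give
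\begin{equation}\label{Main}
\Big\|\sup_{t\le T}|\mathcal E_\eps(t)-\eps\mathcal M(t/\eps)|\Big\|_r\le C\eps^{3/4},\qquad\Big\|\sup_{t\le T}|\mathcal E_\eps(t)|\Big\|_r\le C\sqrt\eps .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th2}]
The statements on $\Pi_w$ and $\Psi$ follow from Propositions~\ref{Ergo} and~\ref{Reg}. So $F$ is locally Lipschitz on $\R_+^2\times K_*$, and $u$ is unique. Choose $\eta\in(0,1]$ such that the set $K$ of points of $K_W$ within $\eta$ of $w([0,T])$ is contained in $K_*$. Let $\tau=T\wedge\inf\{t:|U_\eps(t)-u(t)|\ge\eta\}$. Relation~\eqref{Err} and Gronwall's lemma give
\[
\eta\wedge\sup_{t\le T}|U_\eps-u|\le\sup_{t\le\tau}|U_\eps-u|\le C\sup_{t\le\tau}|\mathcal E_\eps| .
\]
The rate follows from~\eqref{Main} for the stopped weight. In Cases~(a) and~(c), Relation~\eqref{Main} also applies to the weight stopped at $\tau_R$, and Lemma~\ref{Stab} gives~\eqref{Funnel}.
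\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
\emph{The covariance.} For a constant weight $v$, Relation~\eqref{Ito} gives
\begin{equation}\label{Const}
\Gamma(t)-t\Psi(v)+\phi_v(Y(t))-\phi_v(Y(0))=\mathcal M(t).
\end{equation}
At equilibrium, $\mathcal M(t)$ has covariance $t\,\Pi_vQ_{v,v}$. Hence
\begin{equation}\label{Sigma}
\Sigma(v)=\Pi_vQ_{v,v}.
\end{equation}
By~\eqref{LipX} and~\eqref{LipZ}, the entries of $Q_{v,v}$ are admissible, uniformly in $v\in K$. If $w$ and $w'$ are within $\delta$ of $v$, Proposition~\ref{Reg} and Relation~\eqref{PertAbs} give $|Q_{w,w'}-Q_{v,v}|\le CV^q(\delta^{3/4}+\kappa_{v,\delta})$, and
\begin{equation}\label{QPert}
\int_i^{i+1}\big(V^q(\delta^{3/4}+\kappa_{v,\delta})\big)(Y(s))\diff s\le C\delta^{3/4}\Lambda_i^{q+1}.
\end{equation}
Take the expectation at equilibrium with weight $w$, and apply Proposition~\ref{Reg} to $Q_{v,v}$. This yields $|\Sigma(w)-\Sigma(v)|\le C|w-v|^{3/4}$.

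\smallskip\noindent\emph{The noise.} Use the weight stopped at $\tau$, as in the previous proof. With probability tending to $1$, it agrees with the original weight on $[0,T/\eps]$. The martingale $\sqrt\eps\,\mathcal M(t/\eps)$ has the continuous bracket $\eps\int_0^{t/\eps}Q_{w_s,W(s)}(Y(s))\diff s$.

Fix $\delta>0$. Cut $[0,t]$ into finitely many intervals, on each of which $w(\cdot)$ stays within $\delta/2$ of some $v\in K$. By Theorem~\ref{Th2}, with probability tending to $1$, $w_s$ and $W(s)$ are within $\delta$ of $v$ at the corresponding fast times. By~\eqref{QPert}, replacing $Q_{w_s,W(s)}$ by $Q_{v,v}$ on all these intervals then costs at most a random variable of mean $C\delta^{3/4}$. By Proposition~\ref{Dec} and Relation~\eqref{BDG}, replacing $Q_{v,v}(Y(s))$ by $\Pi_{W(s)}Q_{v,v}$ costs $o(1)$. This last matrix is within $C\delta^{3/4}$ of $\Sigma(w(\eps s))$. As $\delta$ is arbitrary, the bracket converges in probability to $\int_0^t\Sigma(w(s))\diff s$.

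The largest jump is at most $C\sqrt\eps\max_{i\le T/\eps}\Lambda_i^q$, which tends to $0$ in $L^2$. A sequence of square integrable martingales, null at $0$, with these two properties converges in distribution to the continuous Gaussian martingale with the limiting bracket; see~\cite[Theorem~7.1.4]{EK}. By~\eqref{Main},
\begin{equation}\label{Noise}
\mathcal E_\eps/\sqrt\eps\Longrightarrow\int_0^\cdot\Sigma(w(s))^{1/2}\diff B(s).
\end{equation}

\smallskip\noindent\emph{Part (1).} Put $\xi_\eps=(U_\eps-u)/\sqrt\eps$. By Theorem~\ref{Th2}, $\sup_{[0,T]}|\xi_\eps|$ is tight. When $\sup_{[0,T]}|\xi_\eps|\le R$ and $\eps$ is small, Relation~\eqref{Err} reads
\[
\xi_\eps(t)=\int_0^t\big(DF(u(s))\xi_\eps(s)+r_\eps(s)\big)\diff s+(\mathcal E_\eps(t)/\sqrt\eps,0).
\]
Here $|r_\eps(s)|$ has a deterministic bound. This bound is at most $CR$, since $F$ is Lipschitz, and it tends to $0$ for almost every $s$, by differentiability. So $\int_0^T|r_\eps|\to0$ in probability. The solution of the linear equation depends continuously on its forcing term for the uniform norm, and we conclude with~\eqref{Noise}.

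\smallskip\noindent\emph{Part (2).} The Lipschitz function $\Psi$ is differentiable outside a null set. The $C^1$ function $w(\cdot)$ spends zero time in this set while $\dot w\ne0$. The other two criteria follow from Proposition~\ref{Diff} in Appendix~\ref{DiffApp}.

\smallskip\noindent\emph{Part (3).} Suppose that $\Sigma_{aa}(w_0)=0$. At equilibrium with weight $w_0$, coordinate $a$ of~\eqref{Const} then vanishes almost surely. From any state, the absence of spikes in $[0,t]$ has positive probability. So for $\Pi_{w_0}$-almost every $y$ and all integers $t$,
\[
\int_0^tn_{a,0}(\Phi_sz)\diff s-t\Psi_a(w_0)=\phi_{w_0,a}(y)-\phi_{w_0,a}(\Phi_ty).
\]
The right-hand side is bounded in $t$. Hence $\Psi_a(w_0)=n_{a,0}(z^*)$, contrary to the hypothesis. As $\Sigma$ is continuous, the limit in~\eqref{Noise} is thus not zero at time $T$. Finally, Relation~\eqref{Err} gives $|\mathcal E_\eps(T)|\le C\sup_{[0,T]}|U_\eps-u|$ whenever this supremum is less than $\eta$. The lower bound follows.
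\end{proof}

\section{Counterexamples}\label{ExSec}
In this section $\ell=1$, $\gamma=\alpha=1$, $I=K_W=\R$ and $M=\omega_p-\omega_d$. Coefficients that are not specified are zero, except for $\lambda$. The first three examples satisfy all the hypotheses of~\cite{RV}.

\subsection{Two Invariant Distributions}
Take $\lambda=4$ and $k_1(z)=z/(1+z)$. The set $\{z=0\}$ is invariant and carries an invariant distribution. On the other hand,
\[
\frac1{G_1(z)}=\frac1{2z}+\frac1{2(2+z)},
\]
so the generator applied to $1/z$ equals $-1/z+2/(2+z)\le1-1/z$. Starting from $z_0=1$, we get $\E[1/Z(t)]\le1$ for all $t$. By Lemmas~\ref{Mom} and~\ref{Feller}, the Ces\`aro means of the law of $Y(t)$ have an invariant limit point, and it gives no mass to $\{z=0\}$.

There are thus two invariant distributions for every $w$. With $n_{p,0}(z)=z$, the mean input is $0$ from $z_0=0$ and at least $1$ from $z_0=1$, so no single function $\Psi$ describes the limit. The mechanism is the instability of a common fixed point, as in~\cite{BS}. The proof in Appendix~C of~\cite{RV} breaks down where it assigns a density on $\R^{1+\ell}$ to a function of a single spike time.

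\subsection{Failure of Convergence}
\begin{proposition}
There is a model satisfying the hypotheses of~\cite{RV} and Assumptions~B, with $M=\omega_p-\omega_d$, for which $W_\eps(1)$ does not converge in distribution.
\end{proposition}
\begin{proof}
Take $\beta(x)=\sqrt{x^+}$, $n_{p,2}=1$, $n_{p,0}=\psi^+$ and $n_{d,0}=\psi^-$, where $\psi$ is bounded and continuous. Start from $z_0=1$, $x_0=0$ and $u_0=0$, so that $Z(t)=e^{-t}$. The unique invariant distribution is the law of $(w\sigma,0)$, where $\sigma=\int_0^\infty e^{-s}N_1(\diff s)$. With $a=\psi(0)$ and $b=\E[\sqrt\sigma]>0$, Equation~\eqref{ODE} gives
\begin{equation}\label{Peano}
w(t)=\int_0^t\big(1-e^{-(t-s)}\big)\big(a+b\sqrt{w(s)^+}\big)\diff s .
\end{equation}
Its solutions are uniformly bounded on $[0,1]$. If $a<0$, then $w$ is negative for small $t>0$ and cannot return to $0$, so $w(1)<0$. If $a>0$, use $1-e^{-v}\ge v/2$ on $[0,1]$. First $w(t)\ge at^2/4$, so $\theta=\inf_{(0,1]}w(t)/t^4$ is positive. Then~\eqref{Peano} gives $\theta\ge b\sqrt\theta/24$. Hence $w(1)\ge c_*:=(b/24)^2$, whatever the value of $a>0$.

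We construct continuous functions $\psi_k$, with $\psi_k=(-1)^k/k$ on some interval $[0,\zeta_k]$. Start with $\psi_1=-1$ and $\zeta_1=1$. By Theorem~\ref{Th1} for the model with $\psi_k$, there is $\eps_k<1/k$ with $e^{-1/\eps_k}<\zeta_k$ such that, with probability at least $1-1/k$,
\[
W_{\eps_k}(1)>2c_*/3\ \text{ if $k$ is even},\qquad W_{\eps_k}(1)<c_*/3\ \text{ if $k$ is odd}.
\]
Put $\zeta_{k+1}=e^{-1/\eps_k}/2$. Let $\psi_{k+1}$ be equal to $\psi_k$ on $[2\zeta_{k+1},\infty)$, equal to $(-1)^{k+1}/(k+1)$ on $[0,\zeta_{k+1}]$, and affine in between.

The $\psi_k$ converge uniformly to a continuous $\psi$, which equals $\psi_k$ on $[e^{-1/\eps_k},\infty)$. The variable $W_{\eps_k}(1)$ depends only on the values of $\psi$ on this interval. So the displayed bounds hold, for all $k$, in the single model defined by $\psi$.
\end{proof}
In this example $u_0\in\mathcal D$. The exceptional set in Theorem~\ref{Th1} therefore cannot be removed. With $\psi=0$, the same model satisfies~(S) and has $\Psi_p(w)=b\sqrt{w^+}$. So the weight $0$ must be excluded in Case~(b).

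\subsection{Arbitrarily Slow Convergence}
Take $\beta(x)=(1+x)^+$, $z_0=1$ and $n_{p,0}=\psi$, where $\psi$ is bounded, continuous and non-decreasing, with $\psi(0)=0$. Then $\Psi=0$ and, for every $u_0$,
\[
\Omega_{\eps,p}(1)-\omega_p(1)=\int_0^1e^{-(1-s)}\psi(e^{-s/\eps})\diff s\ge e^{-1}\psi(e^{-1/\eps}).
\]
This can tend to $0$ as slowly as desired. The only condition of Case~(a) that fails is $z_0\in\mathcal Z=\{0\}$. The only condition of Case~(c) that can fail is the one on $n_0$.

\subsection{A Silent Neuron}
Take $\beta(x)=x^+$, $k_2=1$ and $n_{p,0}(z)=\mathbf 1_{\{z>0\}}$. At equilibrium, $Z>0$ if $w>0$ and $Z=0$ otherwise. So $\Psi_p(w)=\mathbf 1_{\{w>0\}}$, and the positivity assumption on $\beta$ cannot be dropped from Case~(a).

\appendix

\section{Moments of Fast Processes}\label{MomApp}
\begin{proof}[Proof of Lemma~\ref{Mom}]
Along the flow, $\dot V\le-c_0V+C$. A point of $N_1$ increases $V$ by at most $C$. A point of $N_2$ does not increase $X^+$, so it increases $V$ by at most $2c_1C_0$.

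On $[0,1]$ we have $X^+\le x^++CN_1([0,1])$. Given $\mathcal P_1$, the variable $N_2([0,1])$ is thus dominated by a Poisson variable of mean $C(1+x^++N_1([0,1]))$. Since $\Lambda_0\le V(y)+C+C(N_1+N_2)([0,1])$, we get $\E[\Lambda_0^q]\le CV(y)^q$. By conditioning, all moments are finite on bounded time intervals.

As $\beta\le C_0V$, the drift of $V(Y)^q$ is at most
\[
-q(c_0-2c_1C_0^2)V^q+CV^{q-1}\le-cV^q+C .
\]
This gives the first bound. The second follows by conditioning at time $i$. For an invariant $\Pi$, we have $\Pi(V^q\wedge R)\le\Pi((e^{-ct}V^q+C)\wedge R)$. Let $t\to\infty$ and then $R\to\infty$.

Finally, the increment of the martingale in~\eqref{BDG} over $(i,i+1]$ is at most $C\Lambda_i^{q+1}$. Relation~\eqref{BDG} follows from Doob's inequality and from the inequalities of Burkholder and Minkowski applied to these increments.
\end{proof}

\section{Equilibrium of Fast Processes}\label{ErgoApp}
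\begin{proof}[Proof of Proposition~\ref{Ergo}]
We omit $w$ from the notation. By Lemma~\ref{Mom}, there is $C_1$ such that $P_TV^{2q}\le V^{2q}/4+C_1$ for all large $T$. Fix such a $T$ for which Lemma~\ref{Coup} holds with $R^{2q}=8C_1$. Put $b=\eta/(2C_1)$ and
\[
A(y,y')=V(y)^{2q}+V(y')^{2q},\qquad\widetilde\rho=\sqrt{\rho\,(1+bA)} .
\]
For any coupling at time $T$, the Cauchy--Schwarz inequality gives
\[
\big(\E[\widetilde\rho(Y,Y')]\big)^2\le\E[\rho(Y,Y')]\,\big(1+\eta+bA(y,y')/4\big).
\]
With a suitable coupling, the right-hand side is at most $\widetilde\rho(y,y')^2$ times
\begin{itemize}
\item $(1+\eta)/2$, if $\rho(y,y')<1$;
\item $(1-\eta)(1+\eta)$, if $\rho(y,y')=1$ and $A\le8C_1$;
\item $(1+4bC_1)/(1+8bC_1)$, if $\rho(y,y')=1$ and $A>8C_1$.
\end{itemize}
In the last case we used $\eta=2bC_1\le bA/4$. All three factors are less than $1$. So $P_T$ strictly contracts the seminorm $\sup|h(y)-h(y')|/\widetilde\rho(y,y')$. For $h$ as in~\eqref{Class}, iteration and Lemma~\ref{Mom} give
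\begin{equation}\label{Cauchy}
|P_th(y)-P_{t'}h(y')|\le Ce^{-c(t\wedge t')}(V(y)+V(y'))^q .
\end{equation}
This applies to bounded Lipschitz functions. By tightness, $\mu_t=P_t(y,\cdot)$ therefore converges weakly to a distribution $\Pi$ which does not depend on $y$.

To prove that $\Pi P_T=\Pi$, it suffices to show that $\mu_t(P_Th)\to\Pi(P_Th)$ for bounded Lipschitz $h$. In Cases~(a) and~(c), $P_Th$ is continuous by Lemma~\ref{Feller}. In Case~(b), it is bounded, Borel, and Lipschitz in $z$ uniformly in $x$, by~\eqref{CoupZ}.

In that case, Relation~\eqref{Cauchy} applies to all bounded Borel functions of $x$, so the $x$-marginals of $\mu_t$ converge in total variation. Hence $\mu_t(h_1(x)h_2(z))\to\Pi(h_1(x)h_2(z))$ for bounded Borel $h_1$ and bounded continuous $h_2$. Indeed, $h_1$ can be approximated by bounded continuous functions in $L^1$ of the limiting marginal. With a partition of unity in $z$, the function $P_Th$ is approximated by uniformly bounded finite sums of such products, uniformly on sets where $z$ is bounded. Tightness gives the required convergence.

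By dominated convergence, any $P_T$-invariant distribution equals $\Pi$. This applies to $\Pi P_s$, so $\Pi$ is invariant for the whole semigroup. Integrating~\eqref{Cauchy} in $y'$ against $\Pi$, with $t'=t$, gives the estimate.
\end{proof}

\section{Differentiability of the Averaged Drift}\label{DiffApp}
\begin{proposition}\label{Diff}
In Cases~(a) and~(c), $\Psi$ is differentiable at every $w\in K_W\setminus\{0\}$. If $\beta$ and $g$ are $C^1$, it is differentiable at every $w\in K_W$.
\end{proposition}
\begin{proof}
Take a stationary version of $(Y,N_1,N_2)$ on $\R$ with weight $w$, and put $\sigma(t)=\int_{(-\infty,t]}e^{-(t-s)}N_1(\diff s)$. For $w+\delta\in K_W$, let $X^{\delta,T}$ solve the first equation of~\eqref{Fast} with weight $w+\delta$ and the \emph{same} spike trains $N_1,N_2$, starting from $X(-T)$ at time $-T$. Since $G_0$ is $1$-Lipschitz, for $T'\ge T$ and $t\ge-T$,
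\begin{equation}\label{Pull}
|X^{\delta,T}(t)-X(t)|\le|\delta|\sigma(t),\qquad|X^{\delta,T'}(t)-X^{\delta,T}(t)|\le|\delta|e^{-t-T}\sigma(-T).
\end{equation}
As $e^{-T}\sigma(-T)\to0$, there is a limit $X^\delta$ as $T\to\infty$, and it is jointly stationary with $Y$.

Apply~\eqref{Poisson} for $\phi_{w+\delta}$ along $(X^\delta,Z)$, noting that $N_2$ has intensity $\beta(X)$. Taking expectations at equilibrium gives
\begin{equation}\label{Resp}
\Psi(w+\delta)-\Psi(w)=\E\big[(\beta(X^\delta)-\beta(X))\,\Delta_2^{w+\delta}(X^\delta,Z)\big],
\end{equation}
where all processes are evaluated at time $0$. By~\eqref{LipX} and Proposition~\ref{Reg}, the second factor tends to $\Delta_2^w(X,Z)$ as $\delta\to0$. By~\eqref{Pull} and dominated convergence, it remains to show that $\delta\mapsto\beta(X^\delta(0))$ is almost surely differentiable at $\delta=0$.

By~\eqref{Pull}, the difference quotients of $X^{\delta,T}(0)$ converge as $T\to\infty$, uniformly in $\delta$. If $\beta$ and $g$ are $C^1$, the chain rule for $X^{\delta,T}(0)$ therefore concludes the proof.

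In general, let $w\ne0$. Let $\mathcal A$ be a Borel null set, not containing $0$, which contains $-w$ and every $x\ne0$ at which $\beta$ or $G_0$ is not differentiable, or at which $G_0(x)=0$ and $G_0'(x)\ne0$. Points of the last kind are isolated zeros, hence countable. Between spikes, $X$ is either zero or moves at a non-zero speed. It therefore spends zero time in $\mathcal A$. Almost surely, $X(0)\notin\mathcal A$ and $X(t-)\notin\mathcal A$ at every spike.

We show by induction on the spikes that $\partial(t)=\partial_\delta X^{\delta,T}(t)|_{\delta=0}$ exists and vanishes whenever $X(t)=0$. This holds at time $-T$ and is preserved by the flow.
\begin{itemize}
\item At a point of $N_1$, $\partial(t)=\partial(t-)+1$ and $X(t)\ne0$.
\item At a point of $N_2$ with $X(t-)=0$, we have $\partial(t-)=0$. So $\partial(t)=0$, because $G_0$ is Lipschitz.
\item At a point of $N_2$ with $X(t-)\ne0$, $\partial(t)=G_0'(X(t-))\partial(t-)$, which is zero if $X(t)=0$.
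\end{itemize}
Letting $T\to\infty$, we find that $X^\delta(0)$ is differentiable at $\delta=0$, with derivative zero if $X(0)=0$. The function $\beta$ is Lipschitz, and it is differentiable at $X(0)$ when $X(0)\ne0$. So $\beta(X^\delta(0))$ is differentiable at $\delta=0$ in both situations.
\end{proof}

\end{document}
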